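# A short proof of the invariance of Putyra's generalized Khovanov complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that Putyra's complex of chronological cobordisms exists and that its homotopy type is a tangle invariant. The sign assignment is given by a closed formula, obtained by orienting the vector spaces spanned by the black regions of the resolutions. Invariance follows from one split exact sequence. The proof uses no Cerf theory, no enumeration of three-dimensional cubes, no explicit chain homotopies and no torus relation.

## 1. Introduction

Let $\Bbbk=\mathbb Z[X,Y,Z^{\pm1}]/(X^2-1,\,Y^2-1)$. Putyra [P] assigns to an oriented tangle diagram $D$ a complex $Kh(D)$ of chronological cobordisms, taken modulo the sphere, torus and four-tube relations. Suitable functors turn it into the even [K] and odd [ORS] Khovanov complexes. His main theorem [P, §§5–6 and Theorem 7.1] is the following. The definitions are recalled in §2.

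**Theorem.** *Let $D$ be a diagram of an oriented tangle with $2k\ge0$ endpoints, with an arrow chosen at each crossing.*

*(a) $D$ has a sign assignment, so $Kh(D)$ is defined.*

*(b) Up to isomorphism, $Kh(D)$ is independent of the sign assignment and the arrows.*

*(c) The graded chain homotopy type of $Kh(D)$ is an invariant of the tangle.*

### Previous work

To my knowledge, Putyra's proof is still the simplest one of the full statement. For (a), it uses Cerf theory to list the relations among changes of chronology, and checks the coefficients against that list. For (c), it follows [BN2] in constructing explicit local chain maps and homotopies. It then extends them to arbitrary diagrams by a separate argument, since these complexes cannot be glued in the usual way.

For the odd homology of links there is the earlier proof of Ozsváth, Rasmussen and Szabó [ORS]. They prove (a) by enumerating configurations of three arrows. They prove invariance by cancelling acyclic complexes of exterior algebras, following [K, BN1].

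Shumakovitch [Sh] noted the lack of an explicit sign assignment. Algorithms producing one are given in [M, Sch], and the signs are related to homology orientations of branched double covers in [Sca, D]. Naisse–Putyra [NP] and Schelstraete–Vaz [SV] construct tangle invariants that can be glued, and in [SV] the signs arise from a tensor product of complexes. These invariants live in other categories, and require quasi-associative bimodules and graded foams respectively. Migdail and Wehrli [MW] build on Putyra's theorem to prove functoriality up to units.

### What is new

We prove the whole theorem: for tangles, with all three parameters, and in the undotted cobordism category. There are two simplifications.

1. **A closed formula for the signs** (Proposition 2). It is verified directly on squares. It replaces both the Cerf theory of [P] and the enumeration of [ORS].
2. **Circle removal without coefficients** (Lemma 4). This uses only the shapes of the four surfaces in the four-tube relation. It lets us cancel in the complex of the whole diagram, so there is no local-to-global step. The first two Reidemeister moves then need no computation, and the third needs one scalar identity.

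In particular, the theorem holds without the torus relation.

The pattern of cancellation comes from [K, BN1, ORS], and the idea of matching signs on identical faces in the third move comes from [ORS]. Lemma 4 is a form of Bar-Natan's delooping [BN3], known for undotted even cobordisms [N, KWZ] and for dotted chronological ones [P, §11]. Lemmas 1 and 3 and the proof of (b) are short arguments from [ORS, P], repeated for completeness. We assume no result from any of these papers.

## 2. The category and the complex

**Scalars.** Fix $2k$ points on the boundary of a disc $\mathbb D$. A *closure* is a crossingless tangle outside $\mathbb D$ with these endpoints. For $k=0$ we use only the empty closure. As in [P, §6], the ring of scalars $R$ consists of all functions from closures to $\Bbbk$. We therefore define scalars, and check identities between them, one closure at a time. The words *merge* and *split* refer to the closed-up picture.

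**Cobordisms.** Objects are crossingless tangles in $\mathbb D$ with the given endpoints, with formal degree shifts $\{m\}$. A *chronological cobordism* is a cobordism embedded in $\mathbb D\times[0,1]$, vertical over the endpoints, whose height function is Morse with distinct critical values. Each saddle carries an *arrow*, which orients its surgery arc. Each death carries an orientation, and ours are always clockwise. Cobordisms are taken up to isotopy through such cobordisms. The degree of $W\colon\Sigma\{m\}\to\Sigma'\{m'\}$ is $\chi(W)-k+m'-m$.

Suppose two objects differ by an isotopy inside a disc in which they have no closed components. That isotopy is unique up to deformation, and we use it to identify them.

A circle $O$ is *empty* if it bounds a disc disjoint from the rest of the picture. Write $\eta\colon\Sigma\to\Sigma\sqcup O$ for its birth and $\varepsilon\colon\Sigma\sqcup O\to\Sigma$ for its death.

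**Pairs of arrows.** Consider disjoint arrows $i,j$ on a family of circles in the plane. Call the pair *ordinary* if neither surgery changes whether the other is a merge or a split. The two orders of surgery involve equally many splits, so there are just two *exceptional* cases:

- ($\times$) Both arrows join the same two circles.
- ($\Diamond$) The arrows lie on opposite sides of one circle, and their endpoints alternate.

In case $\Diamond$, each arrow cuts its side of the circle into a left and a right part. Either each arrow has the head of the other on its left, or each has it on its right. Putyra's coefficients [P, Table 1] are as follows.

| pair $(i,j)$ | $\psi_{ij}$ |
|---|---|
| ordinary, two merges | $X$ |
| ordinary, two splits | $Y$ |
| ordinary, $i$ a split and $j$ a merge | $Z$ |
| ordinary, $i$ a merge and $j$ a split | $Z^{-1}$ |
| $\times$, heads on the same circle / on different circles | $Y$ / $X$ |
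| $\Diamond$, heads on the left / on the right | $1$ / $XY$ |

**Relations.** Morphisms are $R$-linear combinations of chronological cobordisms modulo homogeneous relations, and we adjoin formal direct sums. We use only the following relations, all of which are among Putyra's defining relations.

- **(C1) Exchange.** Successive critical points lying over disjoint discs can be exchanged at the cost of a unit. For two saddles, $S_jS_i=\psi_{ij}S_iS_j$. If one of the points is a birth or a death, the unit depends only on the order and the kinds of the two points (birth, death, merge or split).
- **(C2) Cancellation.** Let $O$ be empty. If a saddle $\mu$ merges $O$ with another component and its arrow points to $O$, then $\mu\eta=1$. If a saddle $\Delta$ splits off $O$ on the left of its arrow, then $\varepsilon\Delta=1$.
- **(C3) Sphere.** $\varepsilon\eta=0$.
- **(C4) Four tubes.** Let $O,O'$ be adjacent empty circles. Four endomorphisms of $O\sqcup O'$ satisfy a local linear relation with unit coefficients. Each consists of a tube and two discs, each disc being a birth or a death. In the first two, the tube is the vertical cylinder over $O$ and over $O'$ respectively. In the third it joins the two inputs, and in the fourth the two outputs.

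Our proof works in every such quotient satisfying (C1)–(C4), and in particular in Putyra's category $\Bbbk\mathbf{ChCob}_{/\ell}(k)$.

**Lemma 1.** *Reversing the arrow multiplies a merge by $X$ and a split by $Y$.*

*Proof.* Create an empty circle in the middle of the surgery arc, and draw arrows to it from both ends of the arc. Whichever of these two saddles is performed first cancels the birth, by (C2). So the two orders give the original saddle with its two orientations. If the original saddle is a merge, the pair consists of two ordinary merges. If it is a split, the pair is a $\times$ with both heads on the same circle. Now apply (C1). ∎

Thus $\mu\eta$ and $\varepsilon\Delta$ are units for either direction of the arrows. In particular,

$$\varepsilon\Delta=Y\quad\text{if $O$ is on the right of the arrow of $\Delta$.}\tag{1}$$

**The complex.** Let $D$ have $n$ crossings, each with an arrow joining the two arcs of its $0$-resolution. A *state* $\xi\in\{0,1\}^n$ gives a resolution $D_\xi$. Put $|\xi|=\sum\xi_i$. If $\xi_i=0$, let $\xi+i$ be the state obtained by changing $\xi_i$ to $1$. The edge $(\xi,i)$ of the cube carries the saddle $S_i\colon D_\xi\to D_{\xi+i}$.

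A *sign assignment* is a function $\omega$ from edges to $R^\times$ such that, on every square $(\xi;i,j)$,

$$\delta\omega:=\frac{\omega(\xi,j)\,\omega(\xi+j,i)}{\omega(\xi,i)\,\omega(\xi+i,j)}=-\psi_{ij}.\tag{2}$$

Here $\psi_{ij}$ is read off at $\xi$. By (C1), the maps $\omega(\xi,i)S_i$ anticommute. They form the differential of a complex $[\![D]\!]_\omega$, which has $D_\xi\{|\xi|\}$ in homological degree $|\xi|$. Put

$$Kh(D)=[\![D]\!]_\omega[-n_-]\{n_+-2n_-\},$$

where $n_\pm$ count the positive and negative crossings and $[m]$ raises homological degree by $m$. The numbering of the crossings plays no role in this definition.

## 3. A formula for the signs

Fix a closure, and colour the regions of the closed-up diagram black and white in checkerboard fashion. All resolutions inherit the colouring. Define:

- $t_i=1$ if arrow $i$ lies in a white region of the $0$-resolution, and $t_i=0$ otherwise;
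- $s(\xi,i)=1$ if the edge $(\xi,i)$ is a split, and $s(\xi,i)=0$ otherwise;
- $s(\xi)=\frac12\big(|\xi|+c(\xi)-c(0)\big)$, where $c$ counts circles.

Then $s(\xi+i)=s(\xi)+s(\xi,i)$.

Let $V_\xi$ be the real vector space whose basis is the set of black regions of the state $\xi$. Orient each $V_\xi$ arbitrarily.

Crossing $i$ has two black corners $p_i,q_i$. If its arrow is white, let them lie at its head and tail respectively. If its arrow is black, let them lie on its right and left respectively. Put $v_i=[p_i]-[q_i]$, the difference of the regions containing them.

The two corners are separate at one end of the edge $(\xi,i)$ and joined by a black band at the other. Adding the band replaces a space $V$ by $V/\mathbb Rv_i$. An orientation $o$ of this quotient induces an orientation of $V$, namely $v_i\wedge o$ if $v_i\ne0$, and $o$ itself if $v_i=0$. Put $\beta(\xi,i)=0$ if the chosen orientations at the two ends correspond in this way, and $\beta(\xi,i)=1$ otherwise.

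**Proposition 2.** *Put $u(\xi,i)=t_i\big(s(\xi)+\sum_{l<i}t_l\xi_l\big)$. Then*

$$\omega(\xi,i)=(-X)^{\sum_{l<i}\xi_l}\;X^{t_is(\xi,i)}\;(XZ)^{-s(\xi)}\;(XY)^{\beta(\xi,i)+u(\xi,i)}$$

*is a sign assignment.*

*Proof.* Fix a square $(\xi;i,j)$, and write $s_i=s(\xi,i)$ and $s_j=s(\xi,j)$. We also write $\delta$ for the additive version of (2), and compute $\delta\beta$ and $\delta u$ modulo $2$. From the definition,

$$\delta u=t_is_j+t_js_i+t_it_j.$$

Adding a black band merges two circles exactly when it joins different black regions. Indeed, by the Jordan curve theorem, different boundary circles of a white region border different black regions. An edge adds the band when $t_i=1$ and removes it when $t_i=0$. So on any edge in direction $i$,

$$v_i\neq0\text{ at the end without the band}\iff s(\text{edge})+t_i\text{ is odd}.\tag{3}$$

Let $V$ be the space at the corner of the square with neither band. The other three spaces are its quotients by $v_i$, by $v_j$, and by both. An orientation $o$ of the last quotient induces an orientation of $V$ along each of the two paths, and $\delta\beta$ records whether these differ. Each of $v_i,v_j\in V$ is a difference of basis vectors, so there are two cases.

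*Case 1: $v_i,v_j$ are independent, or one of them is zero.* By (3), the square is ordinary. If the vectors are independent, the two orientations are $v_i\wedge v_j\wedge o$ and $v_j\wedge v_i\wedge o$, which differ. If one vector is zero, the two orientations agree. So (3) gives $\delta\beta=(s_i+t_i)(s_j+t_j)$, and hence

$$\delta(\beta+u)=s_is_j.$$

*Case 2: $v_i=\pm v_j\ne0$.* By (3), the square is exceptional. The two orientations are $v_i\wedge o$ and $v_j\wedge o$. The arrows have the same colour in case $\times$ and different colours in case $\Diamond$. We obtain:

| square | vectors | $\delta\beta$ | $\delta u$ | $\delta(\beta+u)$ |
|---|---|---|---|---|
| $\times$, white, heads on the same circle | $v_i=v_j$ | 0 | 1 | 1 |
| $\times$, black, heads on the same circle | $v_i=-v_j$ | 1 | 0 | 1 |
| $\Diamond$, heads on the left | $v_i=-v_j$ | 1 | 1 | 0 |

In the second row, the right of each arrow is the left of the other. In the third, the white arrow runs from the right of the black arrow to its left. Reversing one arrow negates its vector and so changes the last column.

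The coboundaries of the first three factors of $\omega$ are immediate. The first is $-X$. The second is $1$ on ordinary squares and $X^{t_i+t_j}$ on exceptional ones. The third is $(XZ)^{s_i-s_j}$. Therefore

$$-\delta\omega=\begin{cases}X\,(XZ)^{s_i-s_j}(XY)^{s_is_j}&\text{on ordinary squares},\\ X\,(XY)^{\delta(\beta+u)}&\text{in case }\times,\\ (XY)^{\delta(\beta+u)}&\text{in case }\Diamond.\end{cases}$$

These are the values of $\psi_{ij}$. ∎

This proves part (a).

**Lemma 3.** *Let $K$ be a union of faces of the cube, of any dimensions, each containing the state $0$. Every solution of (2) on $K$ extends to a sign assignment. Any two sign assignments give isomorphic complexes.*

*Proof.* Let $\omega$ be a sign assignment and $\omega'$ a solution on $K$. Then $\omega'/\omega$ is a $1$-cocycle on $K$, which is contractible. So

$$\omega'(\xi,i)=\omega(\xi,i)\,g(\xi+i)/g(\xi)$$

for some $R^\times$-valued function $g$ on the vertices of $K$. Extending $g$ arbitrarily extends $\omega'$. If $K$ is the whole cube, multiplication by $g$ is an isomorphism $[\![D]\!]_\omega\to[\![D]\!]_{\omega'}$. ∎

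*Proof of (b).* It remains to reverse one arrow $i$. By Lemma 1, this multiplies each edge map by a factor $r$. The factor is $X$ on merges and $Y$ on splits in direction $i$, and is $1$ in other directions. So $\delta r=XY$ on exceptional squares involving $i$, and $\delta r=1$ on all other squares. This is exactly the factor by which $\psi$ changes. Hence $\omega r$ is a sign assignment for the new arrows. Since $r^2=1$, it gives the same differential. ∎

From now on we may choose arrows and signs as we please.

## 4. Removing a circle

**Lemma 4.** *If $\Sigma\neq\emptyset$ and $O$ is an empty circle, then*

$$0\to\Sigma\{1\}\xrightarrow{\ \eta\ }\Sigma\sqcup O\xrightarrow{\ \varepsilon\ }\Sigma\{-1\}\to0$$

*is split exact. That is, $\Sigma\sqcup O\cong\Sigma\{1\}\oplus\Sigma\{-1\}$, with $\eta$ the first inclusion and $\varepsilon$ the second projection.*

*Proof.* Some strand of $\Sigma$ borders the region containing $O$. So by (C2), $\eta$ has a left inverse and $\varepsilon$ has a right inverse. By (C3), $\varepsilon\eta=0$.

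Split an empty circle $O'$ off that strand, apply (C4) to $O\sqcup O'$, and merge $O'$ back. By (C2), the term with a cylinder over $O$ becomes the identity of $\Sigma\sqcup O$. In each of the other three terms, the output $O$ or the input $O$ bounds a disc. Use (C1) to move that birth to the top, or that death to the bottom. This gives

$$1=\eta a+b\varepsilon$$

for some morphisms $a,b$ of degree $-1$.

Composing with $\eta$ gives $\eta=\eta a\eta$, so $a\eta=1$. Likewise $\varepsilon=\varepsilon b\varepsilon$, so $\varepsilon b=1$. Finally, $a=a\eta a+ab\varepsilon$ gives $ab\varepsilon=0$, so $ab=0$. These are the identities defining a direct sum. ∎

Now let $E$ be a nonempty diagram, let $O$ be an empty circle, and put $C=[\![E\sqcup O]\!]_\omega$. By (C1), moving $\eta$ or $\varepsilon$ past a saddle costs a unit that depends only on whether the saddle is a merge or a split. The two paths around a square contain equally many splits, so multiplying $\omega$ by these units preserves (2). We obtain sign assignments $\omega^\pm$ for $E$ that make $\eta$ and $\varepsilon$ chain maps. By Lemma 4,

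$$0\to C^+\xrightarrow{\ \eta\ }C\xrightarrow{\ \varepsilon\ }C^-\to0,\qquad C^\pm=[\![E]\!]_{\omega^\pm}\{\pm1\},$$

is a degreewise split exact sequence of complexes. Since $\mu\eta$ and $\varepsilon\Delta$ are units, we have the following rule.

> $(\ast)$ A component of a differential that merges $O$ with a strand restricts to an isomorphism on $C^+$. A component that splits off $O$ induces an isomorphism onto $C^-$.

## 5. The Reidemeister moves

We use two elementary facts about complexes in an additive category. The cone of an isomorphism is contractible. If $0\to A\to B\to C\to0$ is degreewise split exact, then $B\simeq C$ when $A$ is contractible, and $A\simeq B$ when $C$ is contractible. The second fact follows from the long exact sequence of homotopy classes of maps and Yoneda's lemma. All subcomplexes below are degreewise direct summands.

Planar isotopies induce isomorphisms of complexes. So let $D$ and $D'$ differ by a Reidemeister move in a disc. For a state $w$ of the crossings of $D$ inside the disc, let $C_w$ be the corresponding part of $[\![D]\!]$. It is a complex, whose differential comes from all the crossings outside the disc.

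We read braid words from bottom to top. Let $\sigma,\tau$ be the crossings of strands $1,2$ and of strands $2,3$ whose $0$-resolution is the trivial braid $1$. Their $1$-resolutions are the cap–cup diagrams $e,f$. The strands may be oriented arbitrarily.

### The first move

For a positive curl, $[\![D]\!]=(C_0\to C_1)$, where the map merges an empty circle. By $(\ast)$, the subcomplex $(C_0^+\to C_1)$ is contractible. Hence

$$[\![D]\!]\simeq C_0^-\cong[\![D']\!]\{-1\}.$$

For a negative curl, the map splits off an empty circle. By $(\ast)$, the quotient $(C_0\to C_1^-)$ is contractible. Hence

$$[\![D]\!]\simeq C_1^+\cong[\![D']\!][1]\{2\}.$$

In both cases the normalization of $Kh$ cancels the shift.

### The second move

Let $D$ contain $\sigma\sigma^{-1}$. The state $01$ gives $D'$. The state $10$ contains an empty circle, which is split off by $00\to10$ and merged by $10\to11$. Consider the subcomplexes

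$$A=(C_{10}^+\to C_{11})\ \subset\ A\oplus C_{01}\ \subset\ [\![D]\!].$$

By $(\ast)$, both $A$ and the last quotient $(C_{00}\to C_{10}^-)$ are contractible. Hence

$$[\![D]\!]\simeq C_{01}\cong[\![D']\!][1]\{1\}.$$

The two crossings have opposite signs, so the normalization again cancels the shift.

### The third move

Every version of this move is a relation in the three-strand braid group, so it follows from second moves and $\sigma\tau\sigma=\tau\sigma\tau$. Let $D$ contain $\sigma\tau\sigma$ and let $D'$ contain $\tau\sigma\tau$. They have the same $n_\pm$. Point all arrows in the disc to the right, and use the same arrows outside it for both diagrams.

**Choice of signs.** Let $P$ and $Q$ be the diagrams with $\sigma\tau$ and $\tau\sigma$ in the disc. Each of their cubes has two faces $1\to e$ and $1\to f$, where a face always includes all the outside directions. Choose a sign assignment for $P$. By Lemma 3, choose one for $Q$ that agrees with it on these two faces.

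In the cube of $D$, the faces ${*}{*}0$ and $0{*}{*}$ are the cubes of $P$ and $Q$, and they meet along $1\to f$. In the cube of $D'$, they are the cubes of $Q$ and $P$, and they meet along $1\to e$. By Lemma 3, the chosen signs extend to both $D$ and $D'$.

**Cancellation.** The resolutions of $D$ in the disc are:

| 000 | 100 | 001 | 010 | 110 | 011 | 101 | 111 |
|---|---|---|---|---|---|---|---|
| $1$ | $e$ | $e$ | $f$ | $ef$ | $fe$ | $e\sqcup O$ | $e$ |

The edge $101\to111$ merges $O$. By $(\ast)$, the subcomplex $(C_{101}^+\to C_{111})$ is contractible. Let $B\simeq[\![D]\!]$ be the quotient by it.

By our choice of signs, $C_{100}$ and $C_{001}$ are the same complex, and the two maps into them from $C_{000}$ are equal. We claim that their two maps to $C_{101}^-$ are negatives of each other.

Fix a closure and a state of the outside crossings. The square ${*}0{*}$ has two parallel arrows side by side. They are either two ordinary splits or a $\times$ with both heads on the same circle. In either case $\psi=Y$. Since $\omega({*}00)=\omega(00{*})$, equation (2) gives

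$$\omega({*}01)=-Y\,\omega(10{*}).$$

The circle $O$ lies between these arrows, on the left of the lower one and on the right of the upper one. By (C2) and (1), the maps from $C_{001}$ and $C_{100}$ to $C_{101}^-$ are therefore the scalars $\omega({*}01)$ and $Y\omega(10{*})$. This proves the claim.

Let $C_e\subset C_{100}\oplus C_{001}$ be the diagonal. We have shown that

$$M=C_{000}\oplus C_e\oplus C_{010}\oplus C_{110}\oplus C_{011}$$

is a subcomplex of $B$. The quotient is $(C_{001}\to C_{101}^-)$, which is contractible by $(\ast)$. Hence $[\![D]\!]\simeq M$.

**Symmetry.** The complex $M$ has the form

$$1\ \longrightarrow\ e\oplus f\ \longrightarrow\ ef\oplus fe.$$

Its part $1\to e\oplus f$ is common to $[\![P]\!]$ and $[\![Q]\!]$. The term $ef$ and the two maps into it are those of $[\![P]\!]$. The term $fe$ and the two maps into it are those of $[\![Q]\!]$.

The same cancellation applies to $D'$, with $(\sigma,e,P)$ and $(\tau,f,Q)$ interchanged. This interchange leaves the description of $M$ unchanged. Thus

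$$[\![D]\!]\simeq M\simeq[\![D']\!].$$

All the equivalences constructed have degree zero. Reidemeister's theorem now gives part (c), and the Theorem is proved. ∎
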